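\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Df}{\mathcal{D}_f}

\title{A short proof of the Carlitz--McConnel theorem for unions of cyclotomic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $q=p^n$, and let $D$ be a union of some, but not all, cosets of a subgroup of index $d$ in $\F_q^*$. Xiong and Yip showed that if $p$ is large in terms of $n$ and $d$, then a function on $\F_q$ with at most $(q+1)/2$ difference quotients, all lying in $D$, has the form $ax^{p^j}+b$. We deduce this in under a page from the direction theorem and Weil's bound. The proof has no case distinction, does not use the Carlitz--McConnel theorem, and needs a weaker lower bound on $p$. The same method gives their extension of the Blokhuis--Sziklai theorem.
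\end{abstract}
\maketitle

\section{Introduction}
In what follows, $p$ is a prime and $q=p^n$. The \emph{directions} of a function $f:\F_q\to\F_q$ are the elements of
\[
\Df=\left\{\frac{f(x)-f(y)}{x-y}: x,y\in\F_q,\ x\neq y\right\}.
\]
Two classical results say that a function with restricted directions is highly structured. The first is due to Carlitz, for the subgroup of squares, and to McConnel in general.

\begin{thm}[\cite{C60,M62}]\label{thm:CM}
If $\Df$ lies in a proper subgroup of $\F_q^*$, then $f(x)=ax^{p^j}+b$ for some $a,b\in\F_q$ and $0\le j<n$.
\end{thm}

The second is the direction theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi, completed by Ball. We need it only in odd characteristic.

\begin{thm}[\cite{BBBSS99,B03}]\label{thm:directions}
Let $q$ be odd. If $f(0)=0$ and $|\Df|\le (q+1)/2$, then $f$ is additive.
\end{thm}

\subsection{The Carlitz--McConnel theorem for unions of cosets}
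Yip \cite{Y25} showed that the subgroup in Theorem~\ref{thm:CM} may be replaced by any $D\subseteq\F_q^*$ with $|DD^{-1}D^{-1}|\le(q+1)/2$. Xiong and Yip \cite[Theorem~1.4]{XY26} then treated unions of cosets, which need not satisfy that condition. We give a short proof of their theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $1\le r<d$ be integers, and suppose that
\begin{equation}\label{eq:p}
p>\frac{(2n-1)^2\,r(d-1)}{d-r}.
\end{equation}
Let $H\le\F_q^*$ have index $d$, and let $D$ consist of $r$ cosets of $H$. Then every $f:\F_q\to\F_q$ with $\Df\subseteq D$ and $|\Df|\le(q+1)/2$ has the form $f(x)=ax^{p^j}+b$, where $a,b\in\F_q$ and $0\le j<n$.
\end{thm}

The hypothesis in \cite{XY26} is $p\ge(2n-1)^2rd^2/(d-r)^2$. It implies \eqref{eq:p}, because $d^2>(d-1)(d-r)$. For $r=d-1$, the threshold drops from order $n^2d^3$ to order $n^2d^2$. Some condition on $p$ is needed, by \cite[Example~1.6]{XY26}. When $r\le d/2$, the bound on $|\Df|$ is automatic and we obtain the following.

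\begin{cor}
Let $n\ge2$ and $p>(2n-1)^2(d-1)$. If $\Df$ is covered by at most $d/2$ cosets of a subgroup of index $d$ in $\F_q^*$, then $f(x)=ax^{p^j}+b$ for some $a,b\in\F_q$ and $0\le j<n$.
\end{cor}

Two ideas in our proof come from \cite{XY26}: use Theorem~\ref{thm:directions} to make $f$ additive, and then estimate character sums of $f(x)/x$ along an affine $\F_p$-line. The simplification lies in the choice of the line.

In \cite{XY26}, the line is built from two directions whose ratio lies neither in $H$ nor in the group of elements of norm one. If there is no such pair, a separate argument reduces the problem to Theorem~\ref{thm:CM}. If there is one, the nondegeneracy conditions in an estimate of Martin and Yip \cite{MY25} are checked, the indicator function of $D$ is expanded in characters, and its coefficients are bounded.

We normalize $f(1)=1$ and take the line $u+\F_p$, where $u$ generates $\F_q$ and $f(u)$ is not a conjugate of $u$. Such a $u$ exists unless $f$ is a power of the Frobenius map, simply because fewer than $p$ proper subspaces cannot cover $\F_q$. On this line, the classical Weil bound applies to every nontrivial character at once. There is no exceptional case and no need for Theorem~\ref{thm:CM}, and a single use of Parseval's identity finishes the proof.

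\subsection{The Blokhuis--Sziklai theorem for unions of cosets}
Blokhuis \cite{B84} and Sziklai \cite{S99} proved the case $r=1$ of the next statement, with no condition on $p$. Unions of cosets were studied by Asgarli and Yip \cite{AY22}. Xiong and Yip \cite[Theorem~1.8]{XY26} obtained the statement for $p\ge(4n-1)^2rd^2/(d-r)^2$, which again implies \eqref{eq:p}.

\begin{thm}\label{thm:main2}
Let $n\ge2$, $d\mid q+1$ and $1\le r\le d/2$, and assume \eqref{eq:p}. Let $H\le\F_{q^2}^*$ have index $d$, and let $S$ consist of $r$ cosets of $H$. If a $q$-element set $A\subseteq\F_{q^2}$ contains $0$ and $1$ and satisfies $A-A\subseteq S\cup\{0\}$, then $A=\F_q$.
\end{thm}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states Weil's bound and derives the one lemma we need. Sections~\ref{sec:main} and~\ref{sec:main2} prove Theorems~\ref{thm:main} and~\ref{thm:main2}. The appendix proves Theorem~\ref{thm:directions}, so that Weil's bound is the only result taken on trust. A reader content to quote Theorem~\ref{thm:directions}, as is done in \cite{XY26}, can skip it.

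\section{Preliminaries}\label{sec:prelim}
Let $M\in\F_p[T]$ be a monic polynomial of degree $m\ge2$ with no root in $\F_p$, and let $\Gamma_M$ be the unit group of $\F_p[T]/(M)$. Note that $T-\lambda\in\Gamma_M$ for all $\lambda\in\F_p$.

\begin{thm}[Weil \cite{W48}; see {\cite[Theorem~2.1]{W97}}]\label{thm:weil}
Every nontrivial character $\psi$ of $\Gamma_M$ satisfies
\[
\bigg|\sum_{\lambda\in\F_p}\psi(T-\lambda)\bigg|\le(m-1)\sqrt p.
\]
\end{thm}

This is the Riemann hypothesis for Dirichlet $L$-functions over $\F_p[T]$. Indeed, the sum is the linear coefficient of $L(z,\psi)$, a polynomial of degree less than $m$ whose inverse roots have modulus at most $\sqrt p$. Its use for sums over translates of a subfield is well known from Wan's treatment \cite{W97} of an estimate of Katz \cite{K89}.

\begin{lem}\label{lem:values}
Let $1\le r<d$, assume \eqref{eq:p}, and let $\deg M\le 2n$. If $\varphi$ is a homomorphism from $\Gamma_M$ onto a group $G$ of order $d$, then $\varphi(T-\lambda)$ takes more than $r$ values as $\lambda$ runs over $\F_p$.
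\end{lem}
\begin{proof}
For $\gamma\in G$, let $N_\gamma$ be the number of $\lambda\in\F_p$ with $\varphi(T-\lambda)=\gamma$. Suppose that at most $r$ of the $N_\gamma$ are nonzero. Since $\varphi$ is onto, $\chi\circ\varphi$ is nontrivial for every nontrivial character $\chi$ of $G$. The Cauchy--Schwarz inequality, Parseval's identity and Theorem~\ref{thm:weil} give
\[
\frac{p^2}{r}\le\sum_{\gamma\in G}N_\gamma^2
=\frac1d\sum_{\chi\in\widehat G}\bigg|\sum_{\lambda\in\F_p}\chi(\varphi(T-\lambda))\bigg|^2
\le\frac{p^2+(d-1)(2n-1)^2p}{d}.
\]
Hence $p(d-r)\le(2n-1)^2r(d-1)$, contrary to \eqref{eq:p}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
By \eqref{eq:p} we have $p>(2n-1)^2$, so $p$ is odd. Subtracting $f(0)$ from $f$, and then dividing $f$ and $D$ by the nonzero element $f(1)$, we may assume that $f(0)=0$ and $f(1)=1$. By Theorem~\ref{thm:directions}, $f$ is additive, so it fixes $\F_p$ pointwise.

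Suppose that $f$ is none of the maps $x\mapsto x^{p^j}$. Then each of the $2n-1$ equations
\[
f(x)=x^{p^j}\quad(0\le j<n),\qquad\qquad x=x^{p^j}\quad(1\le j<n)
\]
defines a proper $\F_p$-subspace of $\F_q$, and so has at most $q/p$ solutions. As $2n-1<p$, some $u\in\F_q$ satisfies none of them. Thus $\F_p(u)=\F_q$, and $w=f(u)$ is not conjugate to $u$ over $\F_p$. Moreover,
\begin{equation}\label{eq:line}
\frac{w-\lambda}{u-\lambda}=\frac{f(u)-f(\lambda)}{u-\lambda}\in D\qquad\text{for all }\lambda\in\F_p.
\end{equation}
In particular $w\notin\F_p$, because $0\notin D$.

Let $M$ be the product of the minimal polynomials of $u$ and $w$ over $\F_p$. It has degree at most $2n$ and no root in $\F_p$. Its two factors are distinct, so by the Chinese remainder theorem $F\mapsto(F(u),F(w))$ is an isomorphism from $\Gamma_M$ to $\F_q^*\times\F_p(w)^*$. Hence the homomorphism
\[
\varphi:\Gamma_M\to\F_q^*/H,\qquad \varphi(F)=\frac{F(w)}{F(u)}\,H,
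\]
is onto. But by \eqref{eq:line}, $\varphi(T-\lambda)$ takes at most $r$ values. This contradicts Lemma~\ref{lem:values}.\qed

\begin{rem}
This choice of $u$ also settles a point that seems to need further argument in \cite[Section~3]{XY26} when $d$ is composite. There, Corollary~2.2 is applied to every nontrivial power $\chi^j$ of a character of order $d$. This requires $\chi^j(a/b)\ne1$ for the two chosen directions $a,b$, whereas their choice guarantees only $\chi(a/b)\neq1$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}
We first show that $A$ is an additive group, by the reduction used in \cite{AY22,XY26}. Since $d\mid q+1$, we have $\F_q^*\subseteq H$. So $S$ consists of at most $(q+1)/2$ cosets of $\F_q^*$, and one of them is $\F_q^*$ because $1\in A-A$. Fix $v\in\F_{q^2}^*\setminus S$. Then $1,v$ is a basis over $\F_q$, and no two elements of $A$ differ by an element of $v\F_q^*$. Hence $A=\{x+f(x)v:x\in\F_q\}$ for a function $f$ with $f(0)=0$. The elements $1+yv$ with $y\in\Df$ belong to $S$ and lie in distinct cosets of $\F_q^*$, so $|\Df|\le(q+1)/2$. By Theorem~\ref{thm:directions}, $A$ is an additive group.

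Suppose that $A\ne\F_q$. Then $A$ is contained in no proper subfield of $\F_{q^2}$. There are at most $n<p$ such subfields, and each contains at most $q/p$ elements of $A$. So some $u\in A$ generates $\F_{q^2}$ over $\F_p$ (compare \cite[Lemma~2.4]{XY26}). Let $M$ be its minimal polynomial, which has degree $2n$. Then $\varphi(F)=F(u)H$ maps $\Gamma_M$ onto $\F_{q^2}^*/H$. Since $u-\lambda\in A\setminus\{0\}\subseteq S$ for all $\lambda\in\F_p$, this contradicts Lemma~\ref{lem:values}.\qed

\appendix
\section{Proof of Theorem~\ref{thm:directions}}
The argument is an arrangement of known methods. The polynomial $R$ and the divisibility in Step~1 go back to R\'edei \cite{R73}, and Step~2 is modelled on the treatment of lacunary polynomials in \cite{BBBSS99,B03}. The products in \eqref{eq:c} are compared in a similar way by Csajb\'ok \cite{Cs18}. Sziklai \cite{S26} opens with the same steps in characteristic two.

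Let $U\subseteq\F_q^2$ be the graph of $f$, and put $N=|\Df|$. If $N=1$, then $f$ is linear, so assume $2\le N\le(q+1)/2$. Let
\[
R(X,Y)=\prod_{x\in\F_q}\bigl(X+xY-f(x)\bigr).
\]
For $y,t\in\F_q$, the multiplicity of $t$ as a root of $R(X,y)$ is the number of points of $U$ on the line with slope $y$ and intercept $t$. Thus $R(X,y)=X^q-X$ exactly when $y\notin\Df$. The homogeneous part of $R$ of degree $q$ is $X^q-XY^{q-1}$. So for $N\le k<q$, the coefficient of $X^k$ has degree less than $q-N$ in $Y$. It vanishes at the $q-N$ points of $\F_q\setminus\Df$, and is therefore zero. Hence
\begin{equation}\label{eq:gap}
\deg\bigl(R(X,y)-X^q\bigr)<N\qquad\text{for all }y\in\F_q.
\end{equation}

\smallskip\noindent\emph{Step 1: parallel lines that meet $U$ meet it equally often.}
Let $y\in\Df$ and write $R(X,y)=X^q+g$. A root of multiplicity $k$ is a root of $X+g$, and a root of $g'$ of multiplicity at least $k-1$. So $X^q+g$ divides $(X+g)g'$, which has degree at most $2N-3<q$. As $g\ne-X$, we get $g'=0$.

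Thus $\partial R/\partial X$ becomes constant when any $y\in\F_q$ is substituted for $Y$. Its degree in $Y$ is less than $q$, so it is a polynomial $c(Y)$ in $Y$ alone. Substituting $X=f(x)-xY$ gives
\begin{equation}\label{eq:c}
c(Y)=\prod_{z\ne x}\bigl((z-x)Y-(f(z)-f(x))\bigr)\qquad\text{for every }x\in\F_q.
\end{equation}
Comparing the multiplicity of the root $y$ for different $x$, we see that all lines of slope $y$ that meet $U$ do so in the same number $e_y$ of points. These lines partition $U$, so $e_y$ is a power of $p$. Comparing degrees in \eqref{eq:c} gives
\begin{equation}\label{eq:sum}
\sum_{y\in\Df}(e_y-1)=q-1.
\end{equation}
Put $s=\min_{y\in\Df}e_y$. Then $s\ge3$ and $N(s-1)<q$. Also $s<q$, since $N\ge2$.

\smallskip\noindent\emph{Step 2: if $e_y=s$, then the intercepts $f(x)-xy$ are closed under addition.}
We have $R(X,y)=P^s$, where $P=X^{q/s}+g_0$ is a divisor of $X^q-X$, and $s\deg g_0<N$ by \eqref{eq:gap}. So $P$ divides $P^s-(X^q-X)=X+g_0^s$, say $X+g_0^s=hP$. Differentiation gives $1=h'P+hg_0'$. In particular $h\ne0$, whence $N>q/s$. Since $s\ge3$,
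\[
\deg(hg_0')<\Big(N-\frac qs\Big)+\frac Ns\le\frac{2N(s-1)-q}{s}<\frac qs=\deg P.
\]
This forces $h'=0$ and $hg_0'=1$, so $h$ is a constant. Now $P^s-hP=X^q-X$, so the polynomial $\Phi=P(X+Z)-P(X)-P(Z)$ satisfies $\Phi^s=h\Phi$ and must be constant. As $f(0)=0$, we have $P(0)=0$, so $\Phi=0$. Hence the roots of $P$, which are the intercepts, are closed under addition.

\smallskip\noindent\emph{Step 3: $U$ is closed under addition.}
Suppose that $Q\notin U$ is a sum of two points of $U$. Let $N_1$ be the number of slopes $y$ with $e_y=s$. By Step~2, each line through $Q$ with such a slope contains $s$ points of $U$. Each of the $q+1-N$ lines through $Q$ that is vertical or has slope outside $\Df$ contains one point of $U$. Therefore $sN_1+q+1-N\le q$, which gives $N_1<N/3$.

So more than $2N/3$ slopes satisfy $e_y\ge3s$, and hence $e_y-1>2s$. Now \eqref{eq:sum} and $N>q/s$ give $q-1>\frac43Ns>\frac43q$, which is absurd. Thus $U$ is closed under addition, that is, $f$ is additive.\qed

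\end{document}
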